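\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RE}{\operatorname{Re}}

\title{Exact uniform asymptotics of fundamental solutions for time fractional equations with convolution kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the fundamental solution of the equation $\partial_t^\alpha w=a*w-w$ in $\R^d$, where $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$ and $a$ is a probability density. We obtain one asymptotic formula, with a quantitative relative error, that holds as $|x|\to\infty$ uniformly in $t\ge1$. It gives the exact asymptotics in all regions of deviations, the extra large ones included, and in the transitions between them. The kernel need not be symmetric or regular. Apart from non-degeneracy, we only assume that $a(y)\le Ce^{-b|y|\log(1+|y|)}$ for some $b>0$. This decay condition is sharp: under any weaker monotone radial bound the formula can fail even on the logarithmic scale.
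\end{abstract}

\section{Introduction and main results}\label{s_int}

A particle that moves by independent jumps, and is trapped between them for heavy-tailed periods of time, is a basic model of sub-diffusion. One obtains it by running a compound Poisson process $X_t$ with an independent random clock $V_t$, the inverse of an $\alpha$-stable subordinator. The law of $X_{V_t}$ solves an equation with a fractional derivative in time. When the underlying Markov process has a heat kernel of diffusion or stable-like type, two-sided estimates for such equations are known \cite{CKKW}. A compound Poisson process has no scaling of this kind, and far from the origin its law depends on the whole jump distribution.

We consider the problem
\begin{equation}\label{eq}
\partial_t^\alpha w_\alpha=a*w_\alpha-w_\alpha,\qquad w_\alpha|_{t=0}=\delta_0,\qquad 0<\alpha<1,
\end{equation}
where $a\ge0$ and $\int_{\R^d}a(y)\,dy=1$. Its solution is $w_\alpha=E_\alpha(-t^\alpha)\delta_0+p(x,t)$, where $E_\alpha$ is the Mittag-Leffler function, and the regular part is
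\begin{equation}\label{sub}
p(x,t)=\int_0^\infty W(s)\,q(x,t^\alpha s)\,ds,\qquad
q(x,t)=e^{-t}\sum_{k\ge1}\frac{t^k}{k!}\,a^{*k}(x);
\end{equation}
see \cite{KPZ}. Here the Wright function $W$ is the density of $V_1$. It is continuous, positive and bounded on $[0,\infty)$, and $W(0)=1/\Gamma(1-\alpha)$. The function $q$ is the regular part of the heat kernel for $\alpha=1$.

The large time behaviour of $q$ was described by Grigor'yan, Kondratiev, Piatnitski and Zhizhina \cite{GKPZ}, and that of $p$ by Kondratiev, Piatnitski and Zhizhina \cite{KPZ}. The latter paper treats continuous even kernels with $a(y)\le Ce^{-b|y|^\gamma}$, $\gamma>1$. Its main theorem gives the order of $p$ for $|x|\ll t^{\alpha/2}$, the exact asymptotics for $x\sim vt^{\alpha/2}$, the asymptotics of $\log p$ for $x\sim vt^\beta$ with $\alpha/2<\beta\le1$, and an upper bound for $|x|\gg t$. Moderate deviation principles for the same process were proved by Beghin and Macci \cite{BM}. Bounds on the exponential scale for compound Poisson densities with regular radial kernels appear in \cite{HW}.

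Exact asymptotics come from the saddle point method, which goes back in this context to Daniels \cite{Dan}. For compound renewal processes under Cram\'er's condition it leads to the integro-local theorems of Borovkov, Mogulskii and Prokopenko \cite{BoMo,MoPr}, in the zone $|x|=O(t)$. In the extreme tail of one-dimensional compound Poisson sums it was justified in \cite{EJMT,Jen} under regularity conditions on the jump density. The result closest to ours in this direction is that of Knopova and Kulik \cite{KK}. They prove a saddle point formula as $t+x\to\infty$ for one-dimensional L\'evy processes satisfying a Hartman--Wintner condition, which excludes finite jump measures. Section \ref{s_large} follows their scheme of playing the moments of the tilted jump measure against its smoothing effect. The idea of describing a transition between regimes by the corresponding Brownian object was used for lattice Green functions by Liu and Slade \cite{LS}.

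Our aim is to find $p(x,t)$ up to a factor $1+o(1)$ in the whole space, and to determine how fast the kernel has to decay for this to be possible. We assume that $a$ is measurable and that, for some $b,C_0>0$,
\begin{gather}
a(y)\le C_0\,e^{-b|y|\log(1+|y|)},\qquad y\in\R^d,\label{A1}\\
\int_{e\cdot y>0}a(y)\,dy>0\qquad\text{for every }e\in\R^d\setminus\{0\}.\label{A2}
\end{gather}
Let $S$ be the support of the measure $a\,dy$. We take $a=0$ outside $S$, and we denote by $D$ the convex hull of $S$. Condition \eqref{A2} says that $0$ is an interior point of $D$; without it $p$ vanishes in a half-space. Put
$$
m=\int y\,a(y)\,dy,\qquad \sigma=\int y\otimes y\,a(y)\,dy .
$$
If $m=0$, then \eqref{A2} holds automatically. In particular, all the kernels of \cite{KPZ} are admissible.

Denote
$$
M(\theta)=\int e^{\theta\cdot y}a(y)\,dy,\qquad \Lambda=M-1,\qquad H=\big(\max\{\Lambda,0\}\big)^{1/\alpha},
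$$
and let $\Phi$ and $F$ be the Legendre transforms of $\Lambda$ and $H$. The function $H$ is convex, superlinear and of class $C^1$. Its Hessian $H''$ is positive definite where $\Lambda>0$, and its gradient vanishes elsewhere. Hence for $x\ne0$ and $t>0$ the equation
\begin{equation}\label{saddle}
t\,\nabla H(\theta)=x
\end{equation}
has a unique solution $\theta$, and $\Lambda(\theta)>0$. We set
\begin{equation}\label{defP}
N=tH(\theta),\qquad
P(x,t)=\frac{e^{-tF(x/t)}}{\alpha\,(2\pi t)^{d/2}\sqrt{\det H''(\theta)}},
\end{equation}
so that $tF(x/t)=\theta\cdot x-N$. We also need two functions of $N>0$ that do not depend on the kernel:
\begin{align}
K_0(N)&=\sqrt{\alpha(2-\alpha)}\,\Big(\frac{N^{1-\alpha}}\alpha\Big)^{\frac d2}e^{\frac{2-\alpha}\alpha N}
\int_0^\infty W(s)\,s^{-\frac d2}\exp\Big(-\frac{N^{2-\alpha}}{\alpha^2s}\Big)ds,\label{K0}\\
K_1(N)&=\sqrt{2\pi(1-\alpha)}\;N^{\frac12-\alpha}\,e^{\frac{1-\alpha}\alpha N}\,W\Big(\frac{N^{1-\alpha}}\alpha\Big).\label{K1}
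\end{align}
Both are equal to $1+O(1/N)$ as $N\to\infty$.

\begin{theorem}\label{t_main}
Let \eqref{A1} and \eqref{A2} hold. Put $K=K_0$ if $m=0$, and $K=K_1$ if $m\ne0$. There are constants $C$ and $n_0$ such that
\begin{equation}\label{main}
\Big|\frac{p(x,t)}{K(N)\,P(x,t)}-1\Big|\le\frac C{n(x,t)},\qquad
n(x,t)=\min\big\{|x|,\ t^\alpha|x|^{1-\alpha}\big\},
\end{equation}
for all $x\in\R^d$ and $t>0$ with $n(x,t)\ge n_0$. In particular, $p(x,t)\sim K(N)P(x,t)$ as $|x|\to\infty$, uniformly in $t\ge1$.
\end{theorem}

We next specialize this formula to the regions distinguished in \cite{KPZ}, and add the remaining case of bounded $|x|$. The deviations are called
\begin{itemize}
\item subnormal if $1\ll|x|\ll t^{\alpha/2}$, and normal if $|x|\asymp t^{\alpha/2}$;
\item moderate if $t^{\alpha/2}\ll|x|\ll t$;
\item large if $|x|\asymp t$, and extra large if $|x|\gg t$.
\end{itemize}
Here $f\ll g$ means that $f/g\to0$, and $f\asymp g$ means that $f/g$ stays between two positive constants. Denote
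\begin{gather*}
\Psi(x,s)=\frac{e^{-\sigma^{-1}x\cdot x/(2s)}}{(2\pi s)^{d/2}\sqrt{\det\sigma}},\qquad
Z(x,t)=\int_0^\infty W(s)\,\Psi(x,t^\alpha s)\,ds,\\
F_0(v)=(2-\alpha)\,\alpha^{\frac\alpha{2-\alpha}}\big(\tfrac12\sigma^{-1}v\cdot v\big)^{\frac1{2-\alpha}}.
\end{gather*}
Thus $Z$ is the fundamental solution of the fractional diffusion equation with matrix $\frac12\sigma$.

\begin{theorem}\label{t_reg}
Let \eqref{A1} hold, $m=0$ and $t\to\infty$.

\medskip\noindent
1) If $|x|$ is bounded, then
$$
p(x,t)\sim\begin{cases}
\dfrac{t^{-\alpha/2}}{\sqrt{2\sigma}\,\Gamma(1-\alpha/2)},&d=1,\\[4mm]
\dfrac{t^{-\alpha}\log t^\alpha}{2\pi\sqrt{\det\sigma}\,\Gamma(1-\alpha)},&d=2,\\[4mm]
\dfrac{t^{-\alpha}}{\Gamma(1-\alpha)}\displaystyle\sum_{k\ge1}a^{*k}(x),&d\ge3.
\end{cases}
$$
If instead $m\ne0$ and \eqref{A2} holds, the last formula is valid for all $d\ge1$.

\medskip\noindent
2) If $1\ll|x|\ll t^{\alpha/2}$, then the formula for $d=1$ is unchanged, in the formula for $d=2$ the factor $\log t^\alpha$ is replaced by $\log(t^\alpha/|x|^2)$, and for $d\ge3$
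$$
p(x,t)\sim\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sqrt{\det\sigma}\,\Gamma(1-\alpha)}\;t^{-\alpha}\,(\sigma^{-1}x\cdot x)^{1-d/2}.
$$

\medskip\noindent
3) If $1\ll|x|\ll t$, then
\begin{equation}\label{pZ}
p(x,t)\sim Z(x,t)\exp\big\{tF_0(x/t)-tF(x/t)\big\}.
\end{equation}
Within this region, $p\sim Z$ if $|x|=O(t^{\alpha/2})$. For even $a$, we have $p\sim Z$ if and only if $|x|\ll t^{3\alpha/(2+2\alpha)}$.

\medskip\noindent
4) If $|x|\gg t^{\alpha/2}$, then $p(x,t)\sim P(x,t)$. The relative error is $O\big((t^\alpha/|x|^2)^{1/(2-\alpha)}\big)$ for $|x|\le t$, and $O(t^{-\alpha}|x|^{\alpha-1})$ for $|x|\ge t$.

\medskip\noindent
5) Let $|x|\gg t$. If $a(y)\le Ce^{-b|y|^\gamma}$ with $\gamma>1$, and $\gamma'=\gamma/(\gamma-1)$, then
\begin{equation}\label{xl}
\log p(x,t)\le-(b\gamma)^{1/\gamma}\,|x|\Big(\alpha\gamma'\log\frac{|x|}t\Big)^{1/\gamma'}(1+o(1)),
\end{equation}
with equality if $\log a(y)\sim-b|y|^\gamma$ at infinity. If $S$ is compact, then $\log p(x,t)\sim-\alpha\|x\|_D\log(|x|/t)$, where $\|\cdot\|_D$ is the Minkowski functional of $D$.
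\end{theorem}

The proof also yields the following sharpening of the results of \cite{GKPZ} for kernels satisfying \eqref{A1}.

\begin{theorem}\label{t_q}
Let \eqref{A1} and \eqref{A2} hold. There is $c>0$ such that, uniformly in $t\ge1$ and $x\in\R^d$,
\begin{equation}\label{q}
q(x,t)=\frac{\sqrt{\det\Phi''(x/t)}}{(2\pi t)^{d/2}}\;e^{-t\Phi(x/t)}\Big(1+O\big(t^{-1}e^{-c|\nabla\Phi(x/t)|}\big)\Big).
\end{equation}
\end{theorem}

For $\alpha=1$ we use the conventions $H=\Lambda$, $V_t=t$ and $p=q$. The main term of \eqref{q} is then $P(x,t)$. Our last result shows that \eqref{A1} is the exact threshold.

\begin{theorem}\label{t_sharp}
Let $0<\alpha\le1$, and let $\ell:[0,\infty)\to[1,\infty)$ be a non-decreasing unbounded function with $\liminf_{\rho\to\infty}\ell(\rho)/\log\rho=0$. There are a smooth radial probability density $a(y)\le Ce^{-|y|\ell(|y|)}$ and points $(x_j,t_j)$ with $|x_j|=t_j^2\to\infty$ such that
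$$
\log P(x_j,t_j)\to-\infty,\qquad \frac{\log p(x_j,t_j)}{\log P(x_j,t_j)}\to+\infty .
$$
\end{theorem}

\begin{remark}
If $\liminf\ell(\rho)/\log\rho>0$, then the bound $a(y)\le Ce^{-|y|\ell(|y|)}$ implies \eqref{A1}. Hence Theorems \ref{t_main} and \ref{t_sharp} decide, for every super-exponential monotone radial bound, whether \eqref{main} holds for all non-degenerate kernels that obey it. We do not claim that the order of the remainder in \eqref{main} is optimal.
\end{remark}

The proof of Theorem \ref{t_main} occupies Sections \ref{s_sub}--\ref{s_drift}. Section \ref{s_large}, which also contains the proof of Theorem \ref{t_q}, does not rely on Theorem \ref{t_q} or on the propositions of the other sections. Parts 2)--5) of Theorem \ref{t_reg} are derived in Section \ref{s_expl}, and Theorem \ref{t_sharp} is proved in Section \ref{s_sharp}. The letters $c$ and $C$ denote positive constants that do not depend on $x$ and $t$.

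\section{Subnormal and normal deviations regions}\label{s_sub}

Put $a_\vartheta(y)=e^{\vartheta\cdot y}a(y)$. Since $e^{\vartheta\cdot x}a^{*k}(x)=a_\vartheta^{*k}(x)\le\|a_\vartheta\|_\infty M(\vartheta)^{k-1}$, for $\vartheta$ in a bounded set we have
\begin{equation}\label{cher}
q(x,s)\le C\,e^{s\Lambda(\vartheta)-\vartheta\cdot x},\qquad x\in\R^d,\ s>0.
\end{equation}

\subsection{The case of bounded $|x|$}

We prove part 1) of Theorem \ref{t_reg}. By \eqref{sub},
$$
p(x,t)=t^{-\alpha}\int_0^\infty W(st^{-\alpha})\,q(x,s)\,ds .
$$
The function $q$ is bounded. If $m=0$, then \eqref{q} gives $q(x,s)=\Psi(0,s)(1+O(1/s))$ for $s\ge1$. For $d=1$ it remains to use the moment formula $\int_0^\infty s^{-1/2}W(s)\,ds=\sqrt\pi/\Gamma(1-\alpha/2)$. For $d=2$ we use $\int_1^\infty W(st^{-\alpha})s^{-1}ds\sim W(0)\log t^\alpha$.

If $d\ge3$, then $q(x,\cdot)$ has an integrable majorant that does not depend on $x$ in a bounded set. The same is true if $m\ne0$, by \eqref{cher}, because then $\min\Lambda<0$. Therefore $t^\alpha p(x,t)$ converges uniformly to
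$$
W(0)\int_0^\infty q(x,s)\,ds=W(0)\sum_{k\ge1}a^{*k}(x).
$$
By \eqref{q} this limit is bounded away from zero on bounded sets, and the claim follows.

\subsection{Reduction to a Laplace integral}\label{ss_red}

Let $\theta$ solve \eqref{saddle}. From now on $\Lambda$ and $M$ without an argument are evaluated at $\theta$, and
\begin{equation}\label{not}
\begin{gathered}
\beta=\frac1{1-\alpha},\qquad r=\frac t\alpha\Lambda^{\frac1\alpha-1},\qquad v=\nabla\Lambda(\theta)=\frac xr,\qquad \nu=r\Lambda=\frac N\alpha,\\
s_*=\frac r{t^\alpha}=\frac{N^{1-\alpha}}\alpha,\qquad \tau=\frac{\Phi''(v)v\cdot v}\Lambda .
\end{gathered}
\end{equation}
We have $\Phi(v)=\theta\cdot v-\Lambda$ and $\Phi''(v)=\Lambda''(\theta)^{-1}$. Furthermore,
\begin{equation}\label{B}
tH''(\theta)=r\Big(\Lambda''(\theta)+\frac{1-\alpha}\alpha\,\frac{v\otimes v}\Lambda\Big).
\end{equation}
Consequently
\begin{equation}\label{P2}
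P(x,t)=\frac{\sqrt{\det\Phi''(v)}}{\alpha(2\pi r)^{d/2}}\Big(1+\frac\tau{\beta-1}\Big)^{-1/2}e^{-r\Phi(v)-\nu/\beta}.
\end{equation}
The definition \eqref{K1} can be rewritten as
\begin{equation}\label{WK}
s_*W(s_*u)=\frac1\alpha\sqrt{\frac{(\beta-1)\nu}{2\pi}}\;u^{\frac\beta2-1}K_1(Nu^\beta)\,e^{-\nu u^\beta/\beta}.
\end{equation}
Substituting $s=s_*u$ in \eqref{sub}, we arrive at the identity
\begin{equation}\label{id}
\frac{p(x,t)}{P(x,t)}=\sqrt{\frac{\nu(\beta-1+\tau)}{2\pi}}\int_0^\infty u^{\frac\beta2-1}K_1(Nu^\beta)\,e^{-\nu\frac{u^\beta-1}\beta}\,\tilde q(u)\,du,
\end{equation}
where $\tilde q(u)=(2\pi r)^{d/2}(\det\Phi''(v))^{-1/2}e^{r\Phi(v)}q(x,ru)$. By Theorem \ref{t_q}, for $ru\ge1$,
\begin{equation}\label{qt}
\tilde q(u)=u^{-\frac d2}\sqrt{\frac{\det\Phi''(v/u)}{\det\Phi''(v)}}\;e^{-r(u\Phi(v/u)-\Phi(v))}\Big(1+O\Big(\frac1{ru}\Big)\Big).
\end{equation}
Similarly, \eqref{K0} and \eqref{WK} give
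\begin{equation}\label{K0u}
K_0(N)=\sqrt{\frac{\nu(\beta+1)}{2\pi}}\int_0^\infty u^{\frac{\beta-d}2-1}K_1(Nu^\beta)\,e^{-\nu\varphi_0(u)}\,du,
\end{equation}
where
\begin{equation}\label{phi0}
\varphi_0(u)=\frac{u^\beta-1}\beta+\frac1u-1\ \ge\ u+\frac1u-2 .
\end{equation}

The next two lemmas are proved in the Appendix. Throughout, $I=[\frac12,\frac32]$.

\begin{lemma}\label{l_lap}
Let $L\ge c_0>0$, and let $\mathcal O=-\mathcal O\subset\R^d$ be a convex set containing the ball $|\eta|\le c_0\sqrt L$. Let $A$ and $g$ be smooth complex functions on $\mathcal O$ such that $A(0)=1$, $g(0)=0$, $\nabla g(0)=0$, $g''(0)=\varkappa\,\mathrm{Id}$ and $\RE g(\eta)\ge c_0|\eta|^2$. Suppose that for $\eta\in\mathcal O$ and $|s|\le1$
$$
|\partial_s^jA(s\eta)|\le C_1|\eta|^jL^{-\frac j2}\ \ (j=1,2),\qquad
|\partial_s^jg(s\eta)|\le C_1|\eta|^jL^{1-\frac j2}\ \ (j=3,4).
$$
Then $\int_{\mathcal O}Ae^{-g}d\eta=(2\pi/\varkappa)^{d/2}+O(1/L)$, with a constant depending only on $c_0$, $C_1$ and $d$.

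In particular, let $A$ and $\varphi$ be functions on $I$ with $A(1)=1$, $\varphi(1)=\varphi'(1)=0$, $\RE\varphi''\ge c$ and $\|A\|_{C^2}+\|\varphi\|_{C^4}\le C$. Then
\begin{equation}\label{lap1}
\sqrt{\frac{L\varphi''(1)}{2\pi}}\int_IA(u)\,e^{-L\varphi(u)}du=1+O(1/L).
\end{equation}
\end{lemma}

\begin{lemma}\label{l_K}
For all $N>0$ we have $K_1(N)\asymp\min\{1,N\}^{\frac12-\alpha}$ and $N^j|K_1^{(j)}(N)|\le CK_1(N)$, $j=1,2$. For $N\ge\alpha$ we have $K_i(N)\asymp1$ and $K_i(N)=1+O(1/N)$, $i=0,1$.
\end{lemma}

\subsection{The case $1\ll|x|=O(t^{\alpha/2})$}\label{ss_small}

Here and in Section \ref{s_mod} we assume that $m=0$, that $\Lambda<\delta$, and that $|x|$ is large. We first fix a small $\kappa\in(0,1)$, and then choose $\delta$ so small that, in particular, $|v|\le\kappa/2$. Since $|\theta|\asymp|v|$ and $\Lambda\asymp|v|^2$, we have
\begin{equation}\label{scales}
\frac\nu{|v|}\asymp|x|,\qquad r\nu\asymp|x|^2,\qquad \nu\asymp\big(|x|^2t^{-\alpha}\big)^{\frac1{2-\alpha}}.
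\end{equation}
Thus the subnormal and normal deviations correspond to bounded $\nu$. The preparation that follows is valid for all $\nu>0$.

Write $w=1/u$ and define
$$
\chi(w)=\frac{w^{-1}\Phi(wv)-\Phi(v)}\Lambda-(w-1),\qquad
\psi(w)=\frac12\log\frac{\det\Phi''(wv)}{\det\Phi''(v)} .
$$
Then $\psi(1)=\chi(1)=\chi'(1)=0$ and $\tau=2+\chi''(1)$. Since $\Phi(0)=0$, we have $w^{-1}\Phi(wv)=\int_0^1v\cdot\nabla\Phi(swv)\,ds$. Differentiating this relation, we get for $0<w\le1/|v|$
\begin{equation}\label{der}
|\chi^{(j)}(w)|\le C|v|\ \ (j=2,3,4),\qquad |\psi^{(j)}(w)|\le C|v|\ \ (j=1,2),
\end{equation}
with $C$ independent of $\kappa$ and $\delta$. Let
$$
\Omega=\{u>0:\ w|v|\le\kappa\}\supset I,\qquad T=\psi(w)-\nu\chi(w).
$$
On $\Omega$ we have $ru\ge|x|/\kappa$ and
\begin{equation}\label{T}
|T|\le C|v|\big(|w-1|+\nu(w-1)^2\big).
\end{equation}
Let $\mu$ be the probability measure on $(0,\infty)$ whose density is proportional to the integrand in \eqref{K0u}. By \eqref{id} and \eqref{qt},
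\begin{equation}\label{red}
\frac{p}{K_0(N)P}=\Big(1+\frac{\chi''(1)}{\beta+1}\Big)^{1/2}\int_\Omega e^{T}\Big(1+O\Big(\frac wr\Big)\Big)d\mu+\frac{p_0}{K_0(N)P},
\end{equation}
where $p_0=t^{-\alpha}\int_0^{|x|/\kappa}W(st^{-\alpha})q(x,s)\,ds$. In \eqref{cher} take $\vartheta=c\kappa x/|x|$ with a small $c$, and use $\Lambda(\vartheta)\le C|\vartheta|^2$. This gives
\begin{equation}\label{p0}
p_0\le Ce^{-c_\kappa|x|}\min\{1,\ t^{-\alpha}|x|\},
\end{equation}
where $c_\kappa>0$ does not depend on $\delta$.

\begin{proposition}\label{p_small}
If $m=0$, $\Lambda<\delta$, $\nu\le1$ and $|x|$ is large, then $p=K_0(N)P\,(1+O(1/|x|))$.
\end{proposition}

\begin{proof}
Put $\zeta=\nu w$. By \eqref{WK}, the density of $\zeta$ under $\mu$ is proportional to
$$
W(s_*\nu/\zeta)\,\zeta^{\frac d2-2}e^{-\zeta}.
$$
Since $s_*\nu\le C$, the integral of this function over $[1,2]$ is bounded from below. As $W$ is bounded, it follows that $\int e^{\zeta/2}d\mu\le C$.

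We have $\nu|w-1|\le1+\zeta$, and $|v|\,|w-1|\le\kappa$ on $\Omega$. So \eqref{T} and \eqref{scales} give on $\Omega$, for small $\kappa$,
$$
|T|\le\frac C{|x|}(2+\zeta)^2,\qquad |T|\le1+\frac\zeta4,\qquad \frac wr\le\frac{C\zeta}{|x|^2}.
$$
Outside $\Omega$ we have $\zeta\ge c|x|$, whence $\mu(\Omega)=1+O(e^{-c|x|})$. Using $|e^T-1|\le|T|e^{|T|}$, we conclude that the integral in \eqref{red} equals $1+O(1/|x|)$. Also $|\chi''(1)|\le C|v|/\nu\le C/|x|$.

It remains to estimate the last term in \eqref{red}. Restricting the integral in \eqref{K0} to $\nu s_*\le s\le2\nu s_*$, we get $K_0(N)\ge cs_*\nu^{1-d/2}$. By \eqref{P2}, $P\ge cr^{-d/2}$. Hence
$$
K_0(N)P\ge ct^{-\alpha}(r\nu)^{1-d/2}\ge ct^{-\alpha}|x|^{2-d},
$$
and by \eqref{p0} the last term in \eqref{red} is $O(e^{-c|x|})$.
\end{proof}

\section{Moderate deviations region}\label{s_mod}

We keep the notation of Section \ref{ss_small}. For $\nu\ge1$, Laplace's method applied to \eqref{red} gives an error $O(1/\nu)$, which does not tend to zero in the transition to normal deviations. We gain the missing factor $|v|$ by introducing a complex parameter.

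\begin{proposition}\label{p_mod}
If $m=0$, $\Lambda<\delta$, $\nu\ge1$ and $|x|$ is large, then $p=K_0(N)P\,(1+O(1/|x|))$.
\end{proposition}

\begin{proof}
{\sl Step 1}. By Lemma \ref{l_K} the density of $\mu$ is at most $C\sqrt\nu\,(u+w)^Ce^{-\nu\varphi_0}$. Together with \eqref{phi0} this gives
\begin{equation}\label{mom}
\int(u+w)^2e^{3\nu\varphi_0/4}\,d\mu\le C .
\end{equation}
By \eqref{phi0}, $(w-1)^2\le w\varphi_0$. So for small $\kappa$ inequality \eqref{T} implies that on $\Omega$
$$
|T|\le1+\tfrac12\nu\varphi_0,\qquad |T|\le C|v|\,\nu\,(u+w)^2 .
$$
Outside $I$ we have $\varphi_0\ge c$, and outside $\Omega$ we have $\nu\varphi_0\ge\nu w/4\ge c|x|$. Therefore \eqref{mom} yields
\begin{equation}\label{tails}
\int_\Omega we^Td\mu\le C,\qquad
\int_{\Omega\setminus I}|e^T-1|\,d\mu\le C|v|e^{-c\nu},\qquad 1-\mu(\Omega)\le Ce^{-c|x|}.
\end{equation}

\medskip\noindent
{\sl Step 2}. For complex $z$ with $|z|\le z_0/|v|$ consider the holomorphic function
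$$
\mathcal E(z)=\int_Ie^{zT}d\mu-\Big(1+\frac{z\chi''(1)}{\beta+1}\Big)^{-1/2}.
$$
If the constant $z_0$ is small, then by \eqref{der} the functions
$$
A(u)=u^{\frac{\beta-d}2-1}e^{z\psi(1/u)},\qquad \varphi(u)=\varphi_0(u)+z\chi(1/u)
$$
satisfy the conditions for \eqref{lap1} uniformly in $z$, and $\varphi''(1)=\beta+1+z\chi''(1)$. By Lemma \ref{l_K}, both $1/K_0(N)$ and $K_1(Nu^\beta)$, $u\in I$, are equal to $1+O(1/\nu)$. Hence $|\mathcal E(z)|\le C/\nu$ in the whole disc. For small $\delta$ its radius exceeds $2$, and the Cauchy estimate for $\mathcal E'$ gives
$$
|\mathcal E(1)-\mathcal E(0)|\le C|v|/\nu\le C/|x| .
$$
Since $\mathcal E(0)=\mu(I)-1$, we obtain from \eqref{tails}
\begin{align*}
\int_\Omega e^Td\mu-\Big(1+\frac{\chi''(1)}{\beta+1}\Big)^{-1/2}
&=\mathcal E(1)+\mu(\Omega\setminus I)+O(|v|e^{-c\nu})\\
&=\mu(\Omega)-1+O(1/|x|)=O(1/|x|).
\end{align*}
By \eqref{tails} the term $O(w/r)$ in \eqref{red} contributes $O(1/r)=O(1/|x|)$.

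\medskip\noindent
{\sl Step 3}. By \eqref{P2} and \eqref{scales}, $K_0(N)P\ge c|x|^{-d}e^{-C|v||x|}$, with $C$ independent of $\delta$. We choose $\delta$ so that $C|v|\le c_\kappa/2$. Then \eqref{p0} shows that the last term in \eqref{red} is $O(e^{-c|x|})$.
\end{proof}

\section{Large and extra large deviations regions}\label{s_large}

In this section $0<\alpha\le1$, $m$ is arbitrary, and $\theta$ is unbounded. The tilted kernel $a_\theta$ may concentrate on very narrow peaks, and we have no control of their shape. The following lemma shows why this does no harm. The kernel $a_\theta$ lives essentially in a ball of some radius $R$, while a fixed bounded piece of it already has mass at least of order $R^{10}$. The jumps coming from this piece smooth out everything on the scale $R$.

\begin{lemma}\label{l_tilt}
There is a function $R=R(\theta)\ge\max\{1,e^{c|\theta|}\}$ such that for all $\theta,\xi\in\R^d$, with $Q(\xi)=\Lambda''(\theta)\xi\cdot\xi$,
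\begin{gather}
M-\RE M(\theta+i\xi)\ge cR^{10}\min\{1,|\xi|^2\},\label{ta}\\
M\ge cR^{10},\qquad cR^{10}|\xi|^2\le Q(\xi)\le CR^2M|\xi|^2,\label{tb}\\
\int|\xi\cdot y|^ja_\theta(y)\,dy\le C(R|\xi|)^{j-2}Q(\xi),\qquad j=3,4,\label{tc}\\
M+\|a_\theta\|_\infty\le Ce^{R^2}.\label{td}
\end{gather}
\end{lemma}

\begin{proof}
We may assume that $b\le1$. Put
$$
k_0=\frac{40}b,\qquad D_0=\overline D\cap\{|y|\le k_0\},\qquad h=\max_{y\in D_0}\theta\cdot y,\qquad R=k_0e^{h/20}.
$$
By \eqref{A2}, $D_0$ contains a ball $|y|\le\rho$ with $\rho>0$. Hence $h\ge\rho|\theta|$.

The compact set $\frac34D_0$ lies in the interior of $D$. It is therefore contained in the convex hull of finitely many points $y_1,\dots,y_J\in S$. Let $B_l$ be the ball of radius $\rho/4$ centred at $y_l$. For every $\theta$ there is $l$ with $\theta\cdot y_l\ge\frac34h$, and then $\theta\cdot y\ge h/2$ on $B_l$. Thus
$$
M-\RE M(\theta+i\xi)\ge e^{h/2}\min_l\int_{B_l}(1-\cos\xi\cdot y)\,a(y)\,dy .
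$$
Each of these integrals is continuous in $\xi$ and positive for $\xi\ne0$. It has a non-degenerate Hessian at $0$ and, by the Riemann--Lebesgue lemma, a positive limit at infinity. Since $e^{h/2}=(R/k_0)^{10}$, this proves \eqref{ta}. The left-hand side of \eqref{ta} is at most $2M$ and at most $Q(\xi)/2$, which gives the lower bounds in \eqref{tb}.

By convexity, $\theta\cdot y\le h\max\{1,|y|/k_0\}$ for $y\in S$. If $|y|\le R$, this is at most $R^2$. If $|y|\ge R$, it equals $\frac b2|y|\log(R/k_0)$, and \eqref{A1} gives
$$
a_\theta(y)\le C_0\,e^{-\frac b2|y|\log(1+|y|)},\qquad |y|\ge R .
$$
So \eqref{td} holds, and every moment of $a_\theta$ over $\{|y|\ge R\}$ is bounded uniformly in $\theta$. Splitting the integrals at $|y|=R$ and using $M\ge c$ and $Q(\xi)\ge c|\xi|^2$, we get \eqref{tc} and the upper bound in \eqref{tb}.
\end{proof}

For $\alpha=1$ we put $r=t$, in agreement with \eqref{not}.

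\begin{proposition}\label{p_large}
Fix $\delta>0$. Let $x=t\nabla H(\theta)$, where $\Lambda(\theta)\ge\delta$ if $\alpha<1$, and $\theta\in\R^d$ is arbitrary if $\alpha=1$. If $rR\ge1$, then
$$
p(x,t)=P(x,t)\big(1+O(1/L)\big),\qquad L=rR^8 .
$$
\end{proposition}

\begin{proof}
Note that $L\ge R^7$. If $\alpha<1$, then $\Lambda\asymp M$, and so $N=\alpha r\Lambda\ge cL$ by \eqref{tb}. For $\alpha<1$ we use the classical estimate \cite[Theorem 1.3]{Pod}
\begin{equation}\label{ML}
E_\alpha(z)=\alpha^{-1}\exp(z^{1/\alpha})+O(1),\qquad |\arg z|\le\alpha\pi/2 .
\end{equation}
In particular, $E_\alpha(s)\asymp\exp(s^{1/\alpha})$ for $s\ge0$. Let $V=V_t$ and
\begin{equation}\label{f}
f(z)=E_\alpha\big(t^\alpha(z-1)\big)=\mathbf E\,e^{(z-1)V}=\sum_{k\ge0}\pi_kz^k,\qquad \pi_k=\mathbf E\,\frac{V^ke^{-V}}{k!}.
\end{equation}
By \eqref{sub}, $p=\sum_{k\ge1}\pi_ka^{*k}$. Put $f_2(z)=f(z)-\pi_0-\pi_1z$. The function $\xi\mapsto M(\theta+i\xi)$ is the Fourier transform of $a_\theta$ and belongs to $L^2$. Hence
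\begin{equation}\label{inv}
e^{\theta\cdot x}p(x,t)=\pi_1a_\theta(x)+\frac1{(2\pi)^d}\int_{\R^d}e^{-i\xi\cdot x}f_2\big(M(\theta+i\xi)\big)\,d\xi .
\end{equation}

\medskip\noindent
{\sl Step 1}. We claim that
\begin{equation}\label{fs}
f(M-s)\le Ce^{N-crs},\qquad 0\le s\le M .
\end{equation}
For $\alpha=1$ this is obvious. For $\alpha<1$ we have
$$
f(M-s)\le C\exp\big(t(\Lambda-s)_+^{1/\alpha}\big)\le C\exp\big(N-\alpha r\min\{s,\Lambda\}\big),
$$
and $\min\{s,\Lambda\}\ge s\Lambda/M\ge cs$. Taking $s=M/2$ in \eqref{fs} and using \eqref{tb}, we find that
\begin{equation}\label{pi}
\pi_0+\pi_1(1+M)\le Cf(M/2)\le Ce^{N-cL}.
\end{equation}

\medskip\noindent
{\sl Step 2}. Let $\varepsilon\in(0,1)$ be a small constant, to be fixed in Step 3. Suppose that $|\xi|>\varepsilon/R$, and put $z=M(\theta+i\xi)$. By \eqref{ta} and \eqref{tb}, $(\RE z)_+\le M-2s$ with $s=c\varepsilon^2R^8$. Taylor's formula and the inequality $V^2/2\le s^{-2}e^{sV}$ give
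$$
|f_2(z)|\le\tfrac12|z|^2\,\mathbf E\big[V^2e^{(M-2s-1)V}\big]\le s^{-2}|z|^2f(M-s)\le C|z|^2e^{N-cL}.
$$
By Plancherel's theorem and \eqref{td}, $\int|M(\theta+i\xi)|^2d\xi\le Ce^{2R^2}$. Thus the region $|\xi|>\varepsilon/R$ contributes $O(e^{N+2R^2-cL})$ to \eqref{inv}. By \eqref{pi} and \eqref{td}, so does the term $\pi_1a_\theta(x)$.

\medskip\noindent
{\sl Step 3}. Now let $\varrho=R|\xi|\le\varepsilon$, and write $Q=Q(\xi)$ and $\lambda(s)=\Lambda(\theta+is\xi)$, $|s|\le1$. By the Cauchy--Schwarz inequality and \eqref{tc},
$$
|\lambda'|\le\sqrt{MQ},\qquad |\lambda^{(j)}|\le C\varrho^{j-2}Q\quad(j=2,3,4).
$$
Since $Q\le C\varrho^2M$, it follows that
\begin{equation}\label{lam}
|\lambda^{(j)}|\le C\varrho^{j-1}\sqrt{MQ}\le C\varrho^jM,\qquad 1\le j\le4 .
\end{equation}
If $\alpha<1$, then $|\lambda(s)-\Lambda|\le C\varepsilon\Lambda$. For small $\varepsilon$ we may therefore define $H(\theta+i\xi)=\lambda(1)^{1/\alpha}$ by the principal branch and apply \eqref{ML}. The remainder $O(1)$ there is $O(e^{N-cL})$. For $\alpha=1$ there is no remainder. In both cases \eqref{inv}, \eqref{pi} and Step 2 give
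\begin{equation}\label{centre}
e^{tF(x/t)}p(x,t)=\frac1{\alpha(2\pi)^d}\int_{|\xi|\le\varepsilon/R}e^{-g(\xi)}d\xi+O\big(e^{2R^2-cL}\big),
\end{equation}
where $g(\xi)=tH(\theta)-tH(\theta+i\xi)+i\xi\cdot x$.

We have $g(0)=0$, $\nabla g(0)=0$ and $g''(0)=B:=tH''(\theta)$. From \eqref{B} and $(v\cdot\xi)^2\le MQ$ we get
\begin{equation}\label{BQ}
rQ(\xi)\le B\xi\cdot\xi\le CrQ(\xi).
\end{equation}
For $j=3,4$ the derivative $\partial_s^jg(s\xi)$ is a linear combination of the terms
$$
t\lambda^{\frac1\alpha-l}\lambda^{(j_1)}\cdots\lambda^{(j_l)},\qquad j_1+\dots+j_l=j,\quad j_1,\dots,j_l\ge1 .
$$
Only $l=1$ occurs if $\alpha=1$. The term with $l=1$ is at most $Cr\varrho^{j-2}Q$ in absolute value. The same bound holds for $l\ge2$: apply the first inequality in \eqref{lam} to two of the factors and the second one to the others, and use $M\asymp\Lambda$. Hence, with $\eta=B^{1/2}\xi$,
$$
|\partial_s^jg(s\xi)|\le C\varrho^{j-2}|\eta|^2,\qquad j=3,4 .
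$$
In particular, $\RE g\ge|\eta|^2/4$ if $\varepsilon$ is small. By \eqref{tb} and \eqref{BQ}, $\varrho\le C|\eta|/\sqrt L$. So the domain of integration contains a ball $|\eta|\le c\sqrt L$, and Lemma \ref{l_lap} applies in the variable $\eta$. It gives
$$
\int_{|\xi|\le\varepsilon/R}e^{-g(\xi)}d\xi=\frac{(2\pi)^{d/2}}{\sqrt{\det B}}\big(1+O(1/L)\big).
$$
Finally, $\det B\le(CrR^2M)^d\le(CLe^{R^2})^d$ and $R^2\le L^{2/7}$. Thus the last term in \eqref{centre} is $O\big(L^{-1}(\det B)^{-1/2}\big)$, and the proof is complete.
\end{proof}

For $\alpha=1$ we have $\theta=\nabla\Phi(x/t)$ and $L\ge te^{c|\theta|}$. So Proposition \ref{p_large} proves Theorem \ref{t_q}.

Let $\alpha<1$ and $\Lambda\ge\delta$. By \eqref{tb}, $|x|=r|v|\le CrRM\le CRN$. Since $t^\alpha N^{1-\alpha}=\alpha r$, we obtain
\begin{equation}\label{nL}
n(x,t)\le t^\alpha|x|^{1-\alpha}\le CrR\le CL .
\end{equation}
Hence Proposition \ref{p_large} applies if $n(x,t)\ge n_0$ with a large $n_0$. As $N\ge cL$, Lemma \ref{l_K} gives $K(N)=1+O(1/L)$. This proves \eqref{main} for $\Lambda\ge\delta$. Together with Propositions \ref{p_small} and \ref{p_mod}, it proves Theorem \ref{t_main} for $m=0$.

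\section{Kernels with a drift}\label{s_drift}

The next statement completes the proof of Theorem \ref{t_main}.

\begin{proposition}\label{p_drift}
If $m\ne0$, $\Lambda<1$ and $|x|$ is large, then $p=K_1(N)P\,(1+O(1/|x|))$.
\end{proposition}

\begin{proof}
Since $\min\Lambda<0$, the gradient of $\Lambda$ does not vanish on the compact set $\{0\le\Lambda\le1\}$. Hence $|v|\asymp1$ and $r\asymp|x|$. We divide \eqref{id} by $K_1(N)$ and split the integral into the parts over $I$ and over its complement.

On $I$ we use \eqref{qt} and apply \eqref{lap1} with $L=r$ and
\begin{gather*}
\varphi(u)=\Lambda\,\frac{u^\beta-1}\beta+u\Phi(v/u)-\Phi(v),\\
A(u)=u^{\frac{\beta-d}2-1}\,\frac{K_1(Nu^\beta)}{K_1(N)}\sqrt{\frac{\det\Phi''(v/u)}{\det\Phi''(v)}} .
\end{gather*}
Here $\varphi(1)=\varphi'(1)=0$ and $\varphi''(u)\ge u^{-3}\Phi''(v/u)v\cdot v\ge c$. By Lemma \ref{l_K} the $C^2$ norm of $A$ is bounded uniformly in $N>0$. Since $r\varphi''(1)=\nu(\beta-1+\tau)$, the contribution of $I$ is $1+O(1/r)$.

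For $u\notin I$ we use \eqref{cher} with $\vartheta=\theta-\varepsilon\,\mathrm{sign}(u-1)\,v$, where $\varepsilon$ is a small constant. As $(u^\beta-1)/\beta\ge u-1$ and $|u-1|\ge(1+u)/5$, we get
\begin{align*}
e^{-\nu\frac{u^\beta-1}\beta}\tilde q(u)
&\le Cr^{d/2}\exp\big\{r\big[u(\Lambda(\vartheta)-\Lambda(\theta))-(\vartheta-\theta)\cdot v\big]\big\}\\
&\le Cr^{d/2}\exp\big\{r\big[-\varepsilon|u-1||v|^2+C\varepsilon^2u\big]\big\}\le Cr^{d/2}e^{-cr(1+u)}.
\end{align*}
By Lemma \ref{l_K},
$$
u^{\frac\beta2-1}\frac{K_1(Nu^\beta)}{K_1(N)}\le Cu^{\frac\beta2-1}\Big(u+\frac1u\Big)^{\beta|\frac12-\alpha|}.
$$
The right-hand side is integrable at zero, because $|\frac12-\alpha|<\frac12$. The factor in front of the integral in \eqref{id} is $O(\sqrt r)$. So the complement of $I$ contributes $O(e^{-cr})$.
\end{proof}

\section{Explicit formulae}\label{s_expl}

We prove parts 2)--5) of Theorem \ref{t_reg}. Let $\Lambda_0(\theta)=\frac12\sigma\theta\cdot\theta$, and let $H_0$, $\theta_0$, $N_0$, $P_0$ be built from $\Lambda_0$ in the same way as $H$, $\theta$, $N$, $P$ are built from $\Lambda$. The Legendre transform of $H_0$ is $F_0$. The computation leading to \eqref{id} can be repeated with $\Psi$ in place of $q$. Then $\tau=2$ and $\tilde q(u)=u^{-d/2}e^{-\nu(1/u-1)}$, so that by \eqref{K0u}
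\begin{equation}\label{ZK}
Z(x,t)=K_0(N_0)\,P_0(x,t).
\end{equation}
As $\varepsilon\to0$, we have
\begin{equation}\label{eps}
\int_0^\infty W(s)s^{-\frac d2}e^{-\varepsilon/s}ds\sim
\begin{cases}
\sqrt\pi/\Gamma(1-\alpha/2),&d=1,\\
W(0)\log(1/\varepsilon),&d=2,\\
W(0)\,\Gamma(d/2-1)\,\varepsilon^{1-d/2},&d\ge3.
\end{cases}
\end{equation}
For $d\ge3$ this follows from the substitution $s=\varepsilon s'$ and dominated convergence. The other two cases are as in Section \ref{s_sub}.

\medskip\noindent
{\sl Parts 2) and 3)}. Put $\lambda=(|x|/t)^{\alpha/(2-\alpha)}\to0$. Then $|\theta|\asymp|\theta_0|\asymp\lambda$, and $\lambda^{-2/\alpha}H(\lambda\,\cdot)\to H_0$ in $C^2$ on compact subsets of $\R^d\setminus\{0\}$. It follows that $\theta-\theta_0=o(\lambda)$, that $N/N_0\to1$, and that $\det H''(\theta)/\det H_0''(\theta_0)\to1$. The function $K_0$ is positive and continuous, it tends to $1$ at infinity, and by \eqref{eps} it is regularly varying at zero. Hence $K_0(N)/K_0(N_0)\to1$, and \eqref{pZ} follows from \eqref{main} and \eqref{ZK}.

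By the definition of the Legendre transform,
$$
(H-H_0)(\theta)\le(F_0-F)(x/t)\le(H-H_0)(\theta_0).
$$
Thus the exponent in \eqref{pZ} is $O(t\lambda^{2/\alpha+1})$, which tends to zero if $|x|=O(t^{\alpha/2})$. Part 2) now follows from \eqref{eps} with $\varepsilon=\sigma^{-1}x\cdot x/(2t^\alpha)$. If $a$ is even, then $(\Lambda-\Lambda_0)(\vartheta)\asymp|\vartheta|^4$ near zero. So the exponent in \eqref{pZ} is of exact order
$$
t\lambda^{\frac2\alpha+2}=\big(|x|^{2+2\alpha}\,t^{-3\alpha}\big)^{\frac1{2-\alpha}}.
$$
This proves part 3).

\medskip\noindent
{\sl Part 4)}. For $|x|\le t$ we have $N\asymp(|x|^2t^{-\alpha})^{1/(2-\alpha)}\le|x|=n(x,t)$, and we apply Theorem \ref{t_main} and Lemma \ref{l_K}. For $|x|\ge t$ the value $\Lambda(\theta)$ is bounded away from zero, and we apply Proposition \ref{p_large} and \eqref{nL}.

\medskip\noindent
{\sl Part 5)}. By \eqref{tb} and \eqref{BQ} the eigenvalues of $tH''(\theta)$ lie between $c$ and $CrR^2M\le CN^2$. Moreover, $N\le\theta\cdot x\le C|x|\log(2+N)$, so that $N\le C|x|^2$. Since $F$ is convex and positive away from zero, and $F(0)=0$, we have $tF(x/t)\ge c|x|$. Therefore part 4) gives
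$$
\log p(x,t)=-tF(x/t)+O(\log|x|)\sim-tF(x/t).
$$
It remains to find the behaviour of $F(v)$ as $|v|\to\infty$. Suppose that
\begin{equation}\label{logH}
\log H(\vartheta)\le(1+o(1))\,G(\vartheta)^{k},\qquad |\vartheta|\to\infty,
\end{equation}
where $k\ge1$ and $G(\vartheta)\asymp|\vartheta|$ is continuous and positively homogeneous of degree one. Fix $\varepsilon\in(0,1)$. On the set $G^k\le(1-\varepsilon)\log|v|$ we have $H=o(|v|)$. Hence
\begin{equation}\label{Finf}
F(v)\ge(1+o(1))\,(\log|v|)^{1/k}\max_{G(\vartheta)\le1}\vartheta\cdot v .
\end{equation}
If \eqref{logH} is an equality, then $H(\vartheta)>|\vartheta||v|$ whenever $G(\vartheta)^k\ge(1+\varepsilon)\log|v|$ and $|v|$ is large. In this case \eqref{Finf} is an equality too.

If $a(y)\le Ce^{-b|y|^\gamma}$, then
$$
\log M(\vartheta)\le(1+o(1))\max_{s>0}\big(|\vartheta|s-bs^\gamma\big)
=(1+o(1))\,\frac{|\vartheta|^{\gamma'}}{\gamma'(b\gamma)^{1/(\gamma-1)}},
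$$
with equality if $\log a(y)\sim-b|y|^\gamma$. So \eqref{logH} holds with $k=\gamma'$ and $G(\vartheta)=(\alpha\gamma')^{-1/\gamma'}(b\gamma)^{-1/\gamma}|\vartheta|$, and we obtain \eqref{xl}. If $S$ is compact, then \eqref{logH} is an equality with $k=1$ and $G(\vartheta)=\alpha^{-1}\max_{y\in D}\vartheta\cdot y$. The maximum in \eqref{Finf} is then $\alpha\|v\|_D$. \qed

\section{Sharpness of the decay condition}\label{s_sharp}

We prove Theorem \ref{t_sharp}. The kernel will be supported on widely separated shells. A remote shell dominates the Laplace transform, but it is of no use for reaching a point much closer to the origin.

By the assumptions on $\ell$ we can choose $2=\rho_0<\rho_1<\dots$ so that, with $\ell_j=\ell(\rho_j)$,
\begin{equation}\label{rho}
\ell_j\ge5\ell_{j-1},\qquad \log\rho_j\ge j\rho_{j-1}\ell_j,\qquad j\ge1 .
\end{equation}
Take a non-zero function $\omega\in C_0^\infty((-1,0))$ with $0\le\omega\le1$, and put
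$$
a(y)=c_*\sum_{j\ge0}e^{-\rho_j\ell_j}\,\omega(|y|-\rho_j),
$$
where $c_*$ is the normalizing constant. Then $a(y)\le c_*e^{-|y|\ell(|y|)}$. In particular, $M$ is finite everywhere and $P$ is well defined. Let $t_j=\rho_j^{1/4}$ and $|x_j|=\rho_j^{1/2}$, and let $\theta_j$ be the corresponding solution of \eqref{saddle}. Below $j$ is large.

\medskip\noindent
{\sl Step 1}. Let $|\vartheta|=4\ell_j$. Integrating over the part of the $j$-th shell where $\vartheta\cdot y\ge|\vartheta|\rho_j/2$, we get $M(\vartheta)\ge ce^{\rho_j\ell_j}$. Hence $H(\vartheta)>|\vartheta||x_j|/t_j$. By convexity the same inequality holds for all $|\vartheta|\ge4\ell_j$. On the other hand, $H(\theta_j)\le\theta_j\cdot x_j/t_j$. Thus $|\theta_j|\le4\ell_j$, and
$$
c|x_j|\le t_jF(x_j/t_j)\le4\ell_j|x_j| .
$$
It also follows that $\Lambda(\theta_j)\le\rho_j$. Since $|x_j|/t_j\to\infty$, we have $\Lambda(\theta_j)\ge1$.

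By the first condition in \eqref{rho}, the shells beyond the $j$-th one make a bounded contribution to the first two moments of $a_{\theta_j}$. So $|\nabla\Lambda(\theta_j)|+\|\Lambda''(\theta_j)\|\le C\rho_j^3$. As $a$ is even, $\Lambda''\ge\sigma$. Now \eqref{B} shows that $\log\det(t_jH''(\theta_j))=O(\log\rho_j)$. Therefore
\begin{equation}\label{Pj}
c|x_j|\le-\log P(x_j,t_j)\le5\ell_j|x_j| .
\end{equation}

\medskip\noindent
{\sl Step 2}. Write $a=a'+a''$, where $a'$ is the restriction of $a$ to $\{|y|\le\rho_{j-1}\}$. Put $k_j=|x_j|/\rho_{j-1}$. For $k<k_j$ we have $(a')^{*k}(x_j)=0$, and hence
$$
a^{*k}(x_j)\le k\|a''\|_\infty\le c_*k_je^{-\rho_j\ell_j}.
$$
For $k\ge k_j$ we use $a^{*k}\le\|a\|_\infty$ and \eqref{f} with $z=(k_j/t_j)^\alpha$. By \eqref{rho}, $k_j/t_j\ge\rho_j^{1/5}$, so that
$$
\sum_{k\ge k_j}\pi_k\le z^{-k_j}f(z)\le C\exp\Big(k_j-\alpha k_j\log\frac{k_j}{t_j}\Big)\le Ce^{-ck_j\log\rho_j}.
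$$
Again by \eqref{rho}, both $k_j\log\rho_j$ and $\rho_j\ell_j$ are at least $j\ell_j|x_j|$. We conclude that
$$
-\log p(x_j,t_j)\ge cj\,\ell_j|x_j| .
$$
Comparison with \eqref{Pj} proves the theorem. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l_lap}]
The lower bound for $\RE g$ implies that $\RE\varkappa\ge2c_0$. Write $g=\frac\varkappa2|\eta|^2+G$. The real part of $\frac\varkappa2|\eta|^2+sG$ is at least $c_0|\eta|^2$ for $0\le s\le1$. Hence
$$
\big|e^{-g}-e^{-\varkappa|\eta|^2/2}(1-G)\big|\le|G|^2e^{-c_0|\eta|^2}.
$$
By Taylor's formula, $G=G_3+O(|\eta|^4/L)$ and $A=1+A_1+O(|\eta|^2/L)$, where $G_3$ is a cubic form and $A_1$ is linear. Moreover, $|G|+|G_3|\le C|\eta|^3/\sqrt L$ and $|A-1|+|A_1|\le C|\eta|/\sqrt L$. Therefore
$$
Ae^{-g}=e^{-\varkappa|\eta|^2/2}(1+A_1-G_3)+O\big(L^{-1}(1+|\eta|^7)e^{-c_0|\eta|^2}\big).
$$
The odd terms integrate to zero over $\mathcal O$, and the Gaussian integral over the complement of $\mathcal O$ is $O(e^{-cL})$. This proves the first assertion. Formula \eqref{lap1} follows by the substitution $\eta=\sqrt L\,(u-1)$.
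\end{proof}

\begin{proof}[Proof of Lemma \ref{l_K}]
We use two classical facts about one-sided stable laws, rewritten for $W$. The first is the asymptotic formula \cite[Section 2.5]{Zol}
$$
W(s)=\frac{(\alpha s)^{\frac\beta2-1}}{\sqrt{2\pi(1-\alpha)}}\exp\Big(-\frac{1-\alpha}\alpha(\alpha s)^\beta\Big)\big(1+O(s^{-\beta})\big),\qquad s\to\infty .
$$
It says that $K_1(N)=1+O(1/N)$. Since $W$ is continuous and positive on $[0,\infty)$, we obtain $K_1(N)\asymp\min\{1,N\}^{1/2-\alpha}$.

The second is the integral representation \cite{Kan,Zol}
$$
\int_s^\infty W(s')\,ds'=\frac1\pi\int_0^\pi e^{-s^\beta U(\phi)}d\phi,\qquad
U(\phi)=\frac{(\sin\alpha\phi)^{\alpha\beta}\sin((1-\alpha)\phi)}{(\sin\phi)^\beta},
$$
where $U$ increases on $(0,\pi)$ and $U(0+)=(1-\alpha)\alpha^{\alpha\beta}$. Differentiating in $s$, we find that
$$
k(N):=N^{-1/2}K_1(N)=c\int_0^\pi U(\phi)\exp\big\{-N\alpha^{-\beta}\big(U(\phi)-U(0+)\big)\big\}\,d\phi .
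$$
Thus $k$ is the Laplace transform of a positive measure on $[0,\infty)$, and $N^j|k^{(j)}(N)|\le Ck(N/2)$ for $j=1,2$. The two-sided bound for $K_1$ gives $k(N/2)\le Ck(N)$, and the estimates for the derivatives of $K_1$ follow.

Finally, let $N\ge\alpha$, that is, $\nu\ge1$, and consider \eqref{K0u}. On $I$ we have $K_1(Nu^\beta)=1+O(1/N)$, and $\varphi_0''(1)=\beta+1$. So by \eqref{lap1} the contribution of $I$ is $1+O(1/N)$. Outside $I$ we have $\varphi_0\ge c(u+1/u)$ by \eqref{phi0}, and the integrand is at most $C(u+1/u)^Ce^{-\nu\varphi_0}$. This part contributes $O(e^{-cN})$. Hence $K_0(N)=1+O(1/N)$. As $K_0$ is positive and continuous, $K_0(N)\asymp1$ for $N\ge\alpha$.
\end{proof}

\end{document}
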